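# Bridges of Lévy processes conditioned to stay positive under a local hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the bridges of a Lévy process conditioned to stay positive, assuming only that the process has transition densities. We prove that they are weakly continuous in their length and endpoints at $(t,x,y)$, boundary points included, as soon as the density of the unconditioned process is positive and continuous at the single space-time point $(t,y-x)$. Neither Kallenberg's condition nor regularity of the half-lines is needed, and the densities may be unbounded. Continuity in space alone is not enough. We exhibit a symmetric process with a bounded, continuous, positive density at time $1$ whose bridge, conditioned to stay above $-\varepsilon$, collapses to the zero path.

## 1. Introduction and statement of the results

Let $X$ be the canonical process on Skorohod space, $(\mathscr F_t)$ its filtration, $\zeta$ its lifetime and $\underline X_t=\inf_{s\le t}X_s$. Under $\mathbb P_x$, $X$ is a real Lévy process started at $x$, with non-monotone paths. Under $\mathbb P_x^\uparrow$, $x\ge0$, it is that process conditioned to stay positive (see Section 3). Hats refer to the dual process $-X$.

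Uribe Bravo [16, Theorem 1] constructed the bridges $\mathbb P^{\uparrow,t}_{x,y}$ of $\mathbb P^\uparrow_x$ and proved their weak continuity in $x,y\ge0$ under two hypotheses.

**(K)** The characteristic function of $X_t$ is integrable for every $t>0$.

**(R)** $0$ is regular for both open half-lines.

Condition (K), due to Kallenberg [14], requires the densities to be bounded at all times and in all places. Our only standing hypothesis is the following.

**(AC)** For every $t>0$, $X_t$ has a density $f_t$ under $\mathbb P_0$.

We use the version $p_t=f_{t/2}*f_{t/2}$, with values in $[0,\infty]$, and set $p_t=0$ for $t\le0$. Thus $p$ is a function on $\mathbb R^2$. All further convolutions are taken in $\mathbb R^2$.

Let $(T,H)$ and $(\hat T,\hat H)$ be the ascending and descending ladder processes, normalized as in Section 2. Let $U$ and $V$ be the potential measures of $(T,H)$ and $(\hat T,-\hat H)$. Their renewal functions are
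$$h(x)=V\{(s,w):w\ge -x\},\qquad \hat h(y)=U\{(s,w):w\le y\}.$$
Write $V^x$ for $V$ restricted to $\{w\ge-x\}$ and divided by $h(x)$. Write $U^y$ for $U$ restricted to $\{w\le y\}$ and divided by $\hat h(y)$. Set $V^0=U^0=\delta_0$. All of these are probability measures.

A bridge of length $t$ from $x$ to $y$ is extended by $x$ on $(-\infty,0)$ and by $y$ on $[t,\infty)$. Weak convergence refers to the $J_1$ topology on $D[-1,t']$, for any $t'>t$. This convention accommodates the jump at time $0$ or $t$ that can occur when (R) fails. Under (R) there is no such jump, and for fixed $t$ we recover convergence in $D[0,t]$.

**Theorem 1.** *Under (AC), the function*
$$p^\uparrow_t(x,y)=\frac1t\,(V^x*U^y*p)(t,y-x),\qquad t>0,\ x,y\ge0,\tag{1.1}$$
*is a lower semicontinuous transition density of $(\mathbb P_x^\uparrow)$ with respect to $h(y)\hat h(y)\,dy$. It satisfies the Chapman–Kolmogorov equations, and it is positive exactly when $p_t(y-x)$ is. Whenever $0<p_t^\uparrow(x,y)<\infty$, there is a unique law $\mathbb P^{\uparrow,t}_{x,y}$ on extended paths such that, for $0<r<t$,*
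$$\mathbb P^{\uparrow,t}_{x,y}=\frac{p^\uparrow_{t-r}(X_r,y)}{p^\uparrow_t(x,y)}\cdot\mathbb P_x^\uparrow\quad\text{on }\mathscr F_r\cap\{r<\zeta\}.$$
*These laws disintegrate $\mathbb P^\uparrow_x$ with respect to $X_t$.*

For $x=0$, formula (1.1) is a pointwise version of a known identity between measures; see Chaumont and Małecki [8, Theorem 2.1] and the references there. Our main result is the following.

**Theorem 2.** *Assume (AC), and let $t>0$ and $x,y\ge0$. Suppose that some version of $(s,w)\mapsto p_s(w)$ is finite, positive and continuous at the point $(t,y-x)$. Then $p^\uparrow$ is finite, positive and continuous at $(t,x,y)$, and*
$$\mathbb P^{\uparrow,t_n}_{x_n,y_n}\to\mathbb P^{\uparrow,t}_{x,y}\quad\text{weakly, whenever }(t_n,x_n,y_n)\to(t,x,y)\text{ with }x_n,y_n\ge0.$$

Under (K) and (R) the hypothesis holds at every point, so Theorem 2 contains [16, Theorem 1]. Chaumont and Małecki [7] removed (R) from the study of the boundary limits of the density and identified the value $p^\uparrow_t(0,0)=p_t(0)/t$, but they kept (K). The arguments of [7, 16] bound $p_s$ uniformly in space. Ours uses no regularity of $p$ away from one point.

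In Section 6 we obtain weak continuity for all $t,x,y$ for a process all of whose densities are unbounded. We also obtain it for the driftless variance gamma process, whose densities have a pole at small times.

Theorem 2 extends the Durrett–Iglehart–Miller theorem [11]. Let $\mathbb P^t_{x,y}$ be the bridge of the Lévy process itself.

**Corollary 1.** *If the hypothesis of Theorem 2 holds at $(t,0)$, then, as $\varepsilon\downarrow0$,*
$$\mathbb P^t_{0,0}(\underline X_t>-\varepsilon)\sim h(\varepsilon)\hat h(\varepsilon)/t,\qquad \mathbb P^t_{0,0}(\,\cdot\mid\underline X_t>-\varepsilon)\to\mathbb P^{\uparrow,t}_{0,0}\ \text{ weakly}.$$

For symmetric processes, the hypothesis at $(t,0)$ is also necessary for the continuity of $p^\uparrow$.

**Corollary 2.** *Let $X$ be symmetric with characteristic exponent $\Psi$, and assume (AC). Then $p^\uparrow$ is finite and continuous at $(t,0,0)$ if and only if $e^{-s\Psi}$ is integrable for some $s<t$. In that case the conclusion of Theorem 2 holds for all $x,y\ge0$.*

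Since the bridges have length $t$, one may hope that regularity of $p_t$ alone suffices. This is true for $x,y>0$ (see the remark in Section 5), but false at the corner.

**Theorem 3.** *There is a symmetric Lévy process satisfying (AC) and (R), with $e^{-\Psi}$ integrable and $p_1$ bounded, continuous and positive, for which the following hold.*

1. *The family $\mathbb P^{\uparrow,1}_{x,y}$ is weakly continuous on $(0,\infty)^2$ but has no weak limit as $(x,y)\to(0,0)$.*
2. *As $\varepsilon\downarrow0$, $\mathbb P^1_{0,0}(\,\cdot\mid\underline X_1>-\varepsilon)$ converges weakly to the law of the zero path.*

Versions of Corollary 1 for processes with exchangeable increments appear in Chaumont and Uribe Bravo [10] and in Angtuncio Hernández and Uribe Bravo [1]. The bridge in Theorem 3 is a mixture of extremal processes of this kind, and conditioning changes the weights of the mixture. By (R) and local absolute continuity, this bridge reaches its minimum once and continuously. The statement for all cyclically exchangeable processes in [10, Corollary 3.1] therefore needs an additional hypothesis.

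We do not claim that the hypothesis of Theorem 2 is necessary for a general process. We also do not treat processes with singular marginals; Section 6 shows that Theorem 2 fails if (AC) is assumed only near the point considered.

Section 2 collects facts on densities and ladder measures. Section 3 constructs the bridges and proves Theorem 1. Section 4 contains the localization argument that gives the continuity of $p^\uparrow$. Section 5 completes the proofs of Theorem 2 and its corollaries. Section 6 contains the examples and the proof of Theorem 3.

## 2. Lévy processes and their ladder measures

For $\alpha=(s,w)$ put $|\alpha|=|s|+|w|$. Let $P(ds,dw)=p_s(w)\,ds\,dw$. Let $P^\pm$ and $p^\pm$ be the restrictions of $P$ and $p$ to $\{\pm w>0\}$.

The value at a given point of a convolution of two nonnegative functions does not depend on their versions. Together with Tonelli's theorem, this gives $p_t(z)=\int p_r(u)p_{t-r}(z-u)\,du$ for all $z$ and $0<r<t$. Hence
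$$(p*p)(t,z)=t\,p_t(z)\quad\text{everywhere}.\tag{2.1}$$
Since $s\mapsto f_s$ is continuous in $L^1$, Fatou's lemma shows that $p$ is lower semicontinuous on $\mathbb R^2$ (cf. Hawkes [13]).

It follows that $p_t>0$ everywhere if the law of $X_{t/2}$ has full support. This is the case unless $X_s-bs$ is monotone for some $b$ [15, Theorem 24.10].

**Lemma 1.** *(a) If a measure $A$ satisfies $A*P\le P$, then $A*p\le p$ everywhere. (b) If some version of the density of $P$ is finite and continuous at $\xi$, then so is $p$, with the same value.*

*Proof.* Let $K_\varepsilon$ be $\varepsilon^{-1}P$ restricted to $\{s<\varepsilon\}$. This is an absolutely continuous probability measure that tends to $\delta_0$, and $K_\varepsilon*p=(1\wedge s/\varepsilon)\,p\uparrow p$.

In (a), $A*p\le p$ almost everywhere. Hence $A*(K_\varepsilon*p)\le K_\varepsilon*p$ everywhere, and we let $\varepsilon\downarrow0$.

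For (b), on any open set $p$ is at most its essential supremum, by lower semicontinuity. It is at least its essential infimum, because $p\ge K_\varepsilon*p$. ∎

We recall the fluctuation theory that we need from [2, Chapter VI]. Let $U_\ell$ and $V_\ell$ be the laws of the possibly killed variables $(T_\ell,H_\ell)$ and $(\hat T_\ell,-\hat H_\ell)$. Thus $U=\int_0^\infty U_\ell\,d\ell$ and $V=\int_0^\infty V_\ell\,d\ell$. We normalize the local times so that Fristedt's formula reads
$$\int e^{-\lambda s-\beta |w|}\,U(ds,dw)=\exp\int\big(e^{-\lambda s-\beta |w|}-e^{-s}\big)s^{-1}P^+(ds,dw),$$
and likewise for $V$ with $P^-$. Multiplying these formulas, and differentiating them in $\lambda$, gives
$$U*V=P,\qquad sU=U*P^+,\qquad sV=V*P^-.\tag{2.2}$$
The Wiener–Hopf decomposition at the infimum gives
$$ds\;\mathbb P_x(X_s-x\in dw,\ \underline X_s\ge0)=\big(V|_{\{w\ge-x\}}*U\big)(ds,dw).\tag{2.3}$$

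By (2.2), $U$ and $V$ are absolutely continuous on $\{s>0\}$. On $\{s=0\}$ they can charge only the origin, and they cannot both do so. Thus $h$ and $\hat h$ are continuous on $[0,\infty)$ and positive on $(0,\infty)$, and $h(0)\hat h(0)=0$. Moreover, $h(0)=0$ exactly when $0$ is regular for $(-\infty,0)$.

Finally, $U_\ell*U\le U$ and $V_\ell*V\le V$. Lemma 1(a) therefore gives
$$U_\ell*p\le p,\qquad V_\ell*p\le p\quad\text{everywhere}.\tag{2.4}$$

**Lemma 2.** *Suppose $h(0)=0$. Let $v=s^{-1}(V*p^-)$ on $\{s>0\}$ and $v=0$ elsewhere. Then $v$ is a lower semicontinuous density of $V$, it vanishes on $\{w\ge0\}$, and $U*v=p$ everywhere.*

*Proof.* The first two assertions follow from (2.2), Fatou's lemma and the definition. In particular, $U*v=p$ almost everywhere. Hence, at every point $(t,z)$,
$$t\,(U*v)=(sU)*v+U*(sv)=p^+*(U*v)+(U*V)*p^-=p*p=t\,p.\qquad∎$$

The next lemma is close to arguments in [6, 7].

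**Lemma 3.** *Suppose $h(0)=0$. For $x>0$, consider the probability measure $m_x=h(x)^{-1}\mathbf 1_{\{\hat H_\ell\le x\}}\,d\ell\,d\mathbb P_0$. As $x\downarrow0$,*
$$\ell+\hat T_\ell+\sup_{r\le \hat T_\ell}|X_r|\to0\quad\text{in }m_x\text{-probability}.$$

*Proof.* Let $S$ be the first $\ell$ at which this quantity exceeds a given $\delta>0$. It is a stopping time for $(\mathscr F_{\hat T_\ell})$, and it is positive because $0$ is regular for $(-\infty,0)$. The strong Markov property gives $m_x(\ell>S)\le\mathbb P_0(\hat H_S\le x)$. This tends to $\mathbb P_0(\hat H_S=0)$, which vanishes because $h(0)=0$. ∎

At points where $h>0$, the map $x\mapsto V^x$ is continuous in total variation. With Lemma 3, we conclude that $x\mapsto V^x$ is always weakly continuous on $[0,\infty)$. The same holds for $y\mapsto U^y$.

## 3. Lévy processes conditioned to stay positive and their bridges

Let $Q$ be the semigroup of $X$ killed on entering $(-\infty,0)$. If $h(x)>0$, let $N_x$ be $1/h(x)$ times the law of this killed process started at $x$. If $h(0)=0$, let $N_0$ be the excursion measure of $X-\underline X$.

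Each $N_x$ is Markovian with semigroup $Q$, and $N_x(\zeta>r)<\infty$ for $r>0$. Following Chaumont and Doney [6], the process conditioned to stay positive is given by
$$\mathbb P_x^\uparrow=h(X_r)\cdot N_x\quad\text{on }\mathscr F_r\cap\{r<\zeta\}.$$

By (AC) and the Markov property, $X_r$ has a density $e_r(x,\cdot)$ under $N_x$. On $\{r>0\}$ we have
$$e_r(x,x+w)\,dr\,dw=(V^x*U)(dr,dw),\qquad \hat e_r(y,y-w)\,dr\,dw=(U^y*V)(dr,dw).\tag{3.1}$$
The first identity is (2.3) when $h(x)>0$, and it is [5, Lemma 1] when $h(x)=0$. The second is its dual.

*Proof of Theorem 1.* We use the duality construction of bridges (cf. [12]). Fix $0<r<t$, and choose $u$ according to the measure $e_r(x,u)\hat e_{t-r}(y,u)\,du$. Run $N_x$ on $[0,r]$ conditioned on $X_r=u$. Follow it by the time reversal of $\hat N_y$ on $[0,t-r]$ conditioned on $X_{t-r}=u$. Call the resulting measure on extended paths $B^t_{x,y}$.

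The Markov property and the duality $du\,Q_s(u,du')=du'\,\hat Q_s(u',du)$ show that its marginals at times $0<t_1<\dots<t_k<t$ are
$$e_{t_1}(x,u_1)\,du_1\,Q_{t_2-t_1}(u_1,du_2)\cdots Q_{t_k-t_{k-1}}(u_{k-1},du_k)\,\hat e_{t-t_k}(y,u_k).$$
So $B^t_{x,y}$ does not depend on $r$, and time reversal maps it to $\hat B^t_{y,x}$.

For the moment, *define* $p_t^\uparrow(x,y)$ as the total mass of $B^t_{x,y}$. For $u>0$,
$$h(u)p^\uparrow_s(u,y)=\int Q_{s/2}(u,du')\,\hat e_{s/2}(y,u').$$
By duality, this is a version of $\hat e_s(y,u)$. Symmetrically, $\hat h(u)p_s^\uparrow(x,u)$ is a version of $e_s(x,u)$. Hence $p^\uparrow$ is a transition density of $(\mathbb P^\uparrow_x)$ with respect to $h\hat h\,du$, it satisfies the Chapman–Kolmogorov equations everywhere, and
$$B^t_{x,y}=h(X_r)\,p^\uparrow_{t-r}(X_r,y)\cdot N_x\quad\text{on }\mathscr F_r\cap\{r<\zeta\}.\tag{3.2}$$
Set $\mathbb P^{\uparrow,t}_{x,y}=B^t_{x,y}/p^\uparrow_t(x,y)$. Formula (3.2) determines this law, and integrating (3.2) in $y$ gives the disintegration.

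We now prove (1.1). Both sides are invariant under duality, so we may assume $h(0)=0$. Integrating the definition of $p^\uparrow$ over $r$ and using (3.1), we get
$$t\,p_t^\uparrow(x,y)=\int_0^t\!dr\!\int e_r(x,u)\hat e_{t-r}(y,u)\,du=\int_{\{s>0\}}(U^y*v)\big((t,y-x)-\alpha\big)\,(V^x*U)(d\alpha).$$
The measure $V^x*U$ can charge $\{s=0\}$ only if $x=0$, and then only at the origin. In that case the integrand at the origin is $(U^y*v)(t,y)$, which is zero because $v$ vanishes on $\{w\ge0\}$. We may therefore drop the restriction $s>0$. The identity $U*v=p$ then gives (1.1).

Lower semicontinuity follows from (1.1) and the weak continuity of $V^x$ and $U^y$. If $p_t(y-x)>0$, then $p>0$ near $(t,y-x)$. Since $V^x*U^y$ charges every neighbourhood of the origin, $p_t^\uparrow(x,y)>0$. If $p_t(y-x)=0$, then $p_t^\uparrow(x,y)=0$ by (2.4). ∎

The same gluing, applied to $\mathbb P_x$ and $\hat{\mathbb P}_y$, gives a measure $\tilde B^t_{x,y}$ of mass $p_t(y-x)$. Its normalization is $\mathbb P^t_{x,y}$. For $x>0$ we have $\mathbb P_x(\underline X_r=0)=0$, by (AC) and the Markov property at small rational times. Requiring both halves of the path to be positive thus yields Hunt's formula:
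$$h(x)\hat h(y)\,B^t_{x,y}=\tilde B^t_{x,y}(\,\cdot\,;\underline X_t>0),\qquad x,y>0.\tag{3.3}$$
We write $q_t(x,y)=h(x)\hat h(y)p_t^\uparrow(x,y)$ for the mass of this measure. It is a density of $Q_t$.

## 4. Continuity of the density

Formula (1.1) evaluates $p$ at points far from $(t,y-x)$, where nothing is assumed. To control these points we cut the ladder process into pieces of equal local time. We keep one small piece and absorb the others using (2.4).

**Lemma 4.** *Let $A_\ell$ be $U_\ell$ or $V_\ell$. Let $K,\eta,x>0$, and let $M\ge 2K/\eta$ be an integer. Then*
$$A_\ell|_{\{|\alpha|\le K\}}\le 2\,A_{\ell/M}|_{\{|\alpha|\le\eta\}}*A_{\ell-\ell/M},\tag{4.1}$$
$$A_\ell|_{\{|w|\le x,\ 2\eta<|\alpha|\le K\}}\le 2\,A_{\ell/M}|_{\{|w|\le x,\ |\alpha|\le\eta\}}*A_{\ell-\ell/M}|_{\{|\alpha|>\eta\}}.\tag{4.2}$$

*Proof.* Write $\alpha=\alpha_1+\dots+\alpha_M$, with independent summands of law $A_{\ell/M}$. The summands lie in one quadrant, so their norms add. If $|\alpha|\le K$, at least half of them have norm at most $\eta$. Thus $1\le\frac2M\sum_i\mathbf 1_{\{|\alpha_i|\le\eta\}}$, and (4.1) follows by exchangeability.

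On the event in (4.2), each such summand also satisfies $|w_i|\le x$ and $|\alpha-\alpha_i|>\eta$. ∎

Say that $g_n\to c$ *at* $\xi$ if $g_n(\xi_n)\to c$ for every sequence $\xi_n\to\xi$. Equivalently, for each $\varepsilon>0$, $|g_n-c|\le\varepsilon$ on a fixed neighbourhood of $\xi$ for all large $n$.

**Lemma 5.** *Suppose $h(0)=0$. Let $g_n\ge0$ be measurable, vanish on $\{s\le0\}$, and satisfy $V_\ell*g_n\le g_n$ for all $\ell$. If $g_n\to c<\infty$ at $\xi$ and $x_n\to0$, then $V^{x_n}*g_n\to c$ at $\xi$.*

*Proof.* We may assume $x_n>0$. Let $\xi_n\to\xi$. Fix $\eta$ such that $g_n\le c+1$ within distance $4\eta$ of $\xi$ for large $n$.

In $\int g_n(\xi_n-\alpha)V^{x_n}(d\alpha)$, the region $|\alpha|\le2\eta$ contributes $c+o(1)$, because $V^{x_n}\to\delta_0$. Since $g_n$ vanishes at negative times, there is a constant $K$ such that $|\alpha|>K$ contributes nothing.

Fix an integer $M\ge 2K/\eta$. Apply (4.2), integrate in $\ell$, and replace $\ell$ by $M\ell$. The remaining contribution is at most
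$$2M\int\mathbf 1_{\{|\alpha|\le\eta\}}\,G_n(\ell,\alpha)\,dm_{x_n},\qquad \alpha=(\hat T_\ell,-\hat H_\ell),$$
where
$$G_n(\ell,\alpha)=\big(V_{(M-1)\ell}|_{\{|\cdot|>\eta\}}*g_n\big)(\xi_n-\alpha)\le g_n(\xi_n-\alpha)-\big(V_{(M-1)\ell}|_{\{|\cdot|\le\eta\}}*g_n\big)(\xi_n-\alpha).$$
For $|\alpha|\le\eta$ and large $n$, the right side is at most $c+1$. It tends to $c-c=0$ as $(n,\ell,\alpha)\to(\infty,0,0)$. By Lemma 3, the integral tends to $0$. ∎

We shall use Scheffé's lemma in the following form. If $\phi_n,\phi\ge0$, $\liminf\phi_n\ge\phi$ and $\int\phi_n\to\int\phi<\infty$, then $\phi_n\to\phi$ in $L^1$.

**Lemma 6.** *Suppose that $h(0)=0$, that $p$ is finite and continuous at $\xi$, and that $y_n\to y$ with $\hat h(y)>0$. Then $U^{y_n}*p\to (U^y*p)(\xi)<\infty$ at $\xi$.*

*Proof.* Let $\xi_n\to\xi$. By Lemma 2 and Scheffé's lemma,
$$\varepsilon_n:=\int|v(\xi_n-\alpha)-v(\xi-\alpha)|\,U(d\alpha)\to0.$$
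If $A\le U_\ell$, then $A*U\le U$ and $A*p=(A*U)*v$. So $|A*p(\xi_n)-A*p(\xi)|\le\varepsilon_n$.

Take $A=U_\ell|_{\{w\le y_n\}}$. The indicators of $\{w\le y_n\}$ converge $U$-almost everywhere to that of $\{w\le y\}$. Hence, for almost every $\ell$,
$$\big(U_\ell|_{\{w\le y_n\}}*p\big)(\xi_n)\to\big(U_\ell|_{\{w\le y\}}*p\big)(\xi).$$

It remains to integrate in $\ell$. Choose $\eta$ such that $p\le p(\xi)+1$ within distance $2\eta$ of $\xi$. Only points with $|\alpha|\le K$ contribute, for a suitable constant $K$. By (4.1) and (2.4), for large $n$ the left side is at most
$$2\,(p(\xi)+1)\,U_{\ell/M}\{|\alpha|\le\eta\}.$$
This bound is integrable in $\ell$. Dominated convergence and the continuity of $\hat h$ finish the proof. ∎

**Proposition 1.** *If $p$ is finite and continuous at $\xi=(t,y-x)$, then $p^\uparrow$ is finite and continuous at $(t,x,y)$.*

*Proof.* Let $(t_n,x_n,y_n)\to(t,x,y)$ and put $\xi_n=(t_n,y_n-x_n)$. We use (1.1) and distinguish three cases.

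*Case 1: $h(x)\hat h(y)>0$.* By (2.1) and (2.2), $V*U*p=tp$ everywhere. Scheffé's lemma shows that $p(\xi_n-\alpha-\beta)\to p(\xi-\alpha-\beta)$ in $L^1(V(d\alpha)\,U(d\beta))$. The indicators that define $V^{x_n}$ and $U^{y_n}$ converge almost everywhere, and the normalizing constants converge to positive limits. The claim follows.

*Case 2: exactly one of $h(x)$, $\hat h(y)$ vanishes.* By duality, assume $h(x)=0$, so that $x=0$. Put $g_n=U^{y_n}*p$. By (2.4), $V_\ell*g_n\le g_n$. By Lemma 6, $g_n\to t\,p_t^\uparrow(0,y)<\infty$ at $\xi$. Apply Lemma 5.

*Case 3: $h(x)=\hat h(y)=0$.* The dual of Lemma 5, applied to the constant sequence $p$, shows that $g_n=U^{y_n}*p\to p(\xi)$ at $\xi$. Apply Lemma 5 to these $g_n$. ∎

## 5. Weak continuity of the bridges

We extend paths under $N_x$ by $x$ on $[-1,0)$.

**Lemma 7.** *Let $x_n\to x\ge0$ and $r>0$. Let $\Phi_n,\Phi\ge0$ be measurable on $D[-1,r]$, with $\liminf\Phi_n(\omega_n)\ge\Phi(\omega)$ whenever $\omega_n\to\omega$. Then*
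$$\liminf N_{x_n}(\Phi_n;r<\zeta)\ge N_x(\Phi;r<\zeta).$$

*Proof.* Suppose first that $h(x)>0$, and realize $\mathbb P_{x_n}$ as the law of $x_n+X$ under $\mathbb P_0$. Almost surely, $\liminf\mathbf 1_{\{\underline X_r\ge-x_n\}}\ge\mathbf 1_{\{\underline X_r\ge-x\}}$. This is trivial if $x=0$, and if $x>0$ it holds because $\mathbb P_0(\underline X_r=-x)=0$. Fatou's lemma gives the claim.

Now let $x=0=h(0)$. Indices with $x_n=0$ are again covered by Fatou's lemma, so assume $x_n>0$. Apply the compensation formula to the excursion of $X-\underline X$ that straddles $r$, and keep only excursions longer than $r$. This gives
$$N_{x_n}(\Phi_n;r<\zeta)\ge\int_{\{\zeta(\epsilon)>r\}} N_0(d\epsilon)\int\mathbf 1_{\{\hat T_\ell<r\}}\,\Phi_n(\omega_n)\,dm_{x_n}.$$
Here $\omega_n$ equals $x_n+X$ before time $\hat T_\ell$, and equals $x_n-\hat H_\ell+\epsilon(\cdot-\hat T_\ell)$ from then on.

For $N_0$-almost every $\epsilon$, the path $\epsilon$ is continuous at $r$. For such $\epsilon$, Lemma 3 shows that $\omega_n\to\epsilon$ in $D[-1,r]$ in $m_{x_n}$-probability. So the lower limit of the inner integral is at least $\Phi(\epsilon)$. We conclude by Fatou's lemma. ∎

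Let $(t_n,x_n,y_n)\to(t,x,y)$ and $0<r<t$. By (3.2), Lemma 7 and the lower semicontinuity of $p^\uparrow$,
$$\liminf B^{t_n}_{x_n,y_n}(F)\ge B^t_{x,y}(F)\quad\text{for every continuous }F\ge0\text{ on }D[-1,r].\tag{5.1}$$

*Proof of Theorem 2.* By Lemma 1(b), Proposition 1 and Theorem 1,
$$p^\uparrow_{t_n}(x_n,y_n)\to p^\uparrow_t(x,y)\in(0,\infty).$$
Apply (5.1) to $F$ and to $1-F$, where $0\le F\le1$. It follows that the bridges converge weakly on $D[-1,r]$ for every $r<t$. By duality, so do their time reversals.

Tightness now follows by time reversal, as in [9, 14]. Take $r=2t/3$. For large $n$ and small $\delta$, every interval of length $\delta$ lies in $(-\infty,r]$ or in $[t_n-r,\infty)$. The supremum and the modulus $w''(\delta)$ of the whole path are therefore controlled by those of the two pieces. The paths are also constant near both ends of $[-1,t']$. By [3, Section 13], the bridges are tight.

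Any limit point agrees with $\mathbb P^{\uparrow,t}_{x,y}$ before time $t$ and equals $y$ after time $t$. By right continuity, it is $\mathbb P^{\uparrow,t}_{x,y}$. ∎

**Remark.** Case 1 of Proposition 1 and the proof just given use only that $p(\xi_n)\to p(\xi)\in(0,\infty)$ along the sequence considered. So if $p_t$ is finite, positive and continuous for one $t$, then the bridges of length $t$ are weakly continuous on $(0,\infty)^2$.

*Proof of Corollary 1.* By (3.3), the conditional law is that of $X-\varepsilon$ under $\mathbb P^{\uparrow,t}_{\varepsilon,\varepsilon}$. The conditioning event has probability $h(\varepsilon)\hat h(\varepsilon)p_t^\uparrow(\varepsilon,\varepsilon)/p_t(0)$. Apply Theorem 2, recalling that $p_t^\uparrow(0,0)=p_t(0)/t$. ∎

*Proof of Corollary 2.* By (1.1), symmetry and Plancherel's theorem,
$$s\,p_s^\uparrow(0,0)=\|p_{s/2}\|_2^2=\frac1{2\pi}\int e^{-s\Psi}.$$
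Finiteness and continuity at $(t,0,0)$ force this to be finite for some $s<t$. Conversely, if it is finite, Fourier inversion shows that $p$ is continuous on $(s,\infty)\times\mathbb R$. It is positive there by Section 2, so Theorem 2 applies. ∎

## 6. Unbounded densities and the limits of Theorem 2

Below, $c$ and $C$ denote positive constants that may change from line to line.

**A process with no bounded density.** Let $a_1=1/2$, $b_n=\sum_{k\le n}1/a_k$ and $a_{n+1}=e^{-nb_n}$. Let $Z^n$ be independent compensated compound Poisson processes of rate $1/a_n$, with jumps uniform on $[a_n,2a_n]$. Put $Y^n=\sum_{k\ge n}Z^k$ and $X=Y^1$.

Before its first jump, $Z^n_t=-3t/2$. Locally uniformly in $t$, we have $\mathbb E(Y^n_t)^2\le Ca_n$ and $\mathbb E(Y^n_t)^4\le Ca_n^2$.

Consider the event that $n$ is the least index such that $Z^n$ has jumped by time $t$. On this event, $X_t=Y_t^n-3(n-1)t/2$. Integrating out the first jump of $Z^n$ shows that the corresponding part of the law of $X_t$ has a jointly continuous density. On a compact subset of $(0,\infty)\times\mathbb R$ and for large $n$, this density is at most $a_n^{-1}\mathbb P(Y_t^n\ge1)\le Ca_n$.

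Summing over $n$, we see that $p$ is continuous on $(0,\infty)\times\mathbb R$. It is positive, since $X$ has infinite variation. So Theorem 2 applies for all $t,x,y$.

On the other hand, with probability at least $e^{-tb_n}/2$, $X_t$ lies within $C\sqrt{a_{n+1}}$ of $-3nt/2$. Hence $\sup p_t\ge c\,e^{(n/2-t)b_n}\to\infty$. The characteristic function of $X_t$ is thus not integrable for any $t$.

**Processes with few small jumps.** Let $J=\sum_{0<r<t}|\Delta X_r|$.

**Lemma 8.** *Suppose that $X$ is the sum of its jumps, satisfies (AC) and (R), and has a Lévy density $\nu$ with $|a|\nu(a)\le K$. Then $B^t_{x,y}(J)\le K$ for all $x,y\ge0$. Moreover, for $x,y>0$,*
$$p_t(y-x)\le q_t(x,y)+\frac tx\int|a|\,\nu(a)\,p_t(y-x-a)\,da.\tag{6.1}$$

*Proof.* By (3.2) and the compensation formula for jumps,
$$B^t_{x,y}(J)=\int_0^t\!dr\iint e_r(x,u)\,|u'-u|\,\nu(u'-u)\,\hat e_{t-r}(y,u')\,du\,du'\le K\int_0^tN_x(\zeta>r)\hat N_y(\zeta>t-r)\,dr.$$
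By (3.1), the last integral, as a function of $t$, is a density of a measure dominated by the time marginal of $V^x*U^y*P$. It is therefore at most $1$ almost everywhere. Being a convolution, it is lower semicontinuous, so it is at most $1$ everywhere.

The same computation gives $\tilde B^t_{x,y}(J)=t\int|a|\nu(a)p_t(y-x-a)\,da$. Since $\underline X_t\le0$ implies $J\ge x$, (6.1) follows from (3.3). ∎

For such a process $\sup|X-x|\le J$ under the bridge. So the bridges converge to a constant path along any convergent sequence of parameters on which $p^\uparrow\to\infty$.

Take, for example, the driftless variance gamma process, with $\nu(a)=\gamma|a|^{-1}e^{-\lambda_\pm|a|}$ for $\pm a>0$. It satisfies (R), because $\mathbb P_0(X_s>0)\to1/2$ as $s\to0$. The identity $z\,p_t(z)=t\int a\nu(a)p_t(z-a)\,da$ shows that $p$ is continuous off $\{z=0\}$. If $2\gamma t>1$, it is continuous at $(t,0)$ by Fourier inversion.

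If $2\gamma t\le1$, then $p_t(0)=\infty$, since $p_{t/2}(u)\asymp|u|^{\gamma t-1}$ near $0$. In this case (1.1) and (6.1) give $p_t^\uparrow(x,x)=\infty$ for all $x\ge0$. At such points, define the bridge to be the constant path. By Theorem 2, Lemma 8 and lower semicontinuity, the resulting family is weakly continuous on all of $(0,\infty)\times[0,\infty)^2$.

*Proof of Theorem 3.* Let $X$ be the sum of its jumps, with symmetric Lévy density
$$\nu(a)=\frac1{2|a|}\Big(1+\frac{3}{2\log(1/|a|)}\Big),\qquad 0<|a|<1/e.$$
Then $\nu$ decreases in $|a|$, and $|a|\nu(a)\le5/4$. Condition (AC) holds by [15, Theorem 27.7], and (R) holds by symmetry. For $\rho\le1/e$, the rate of jumps of absolute size larger than $\rho$ is
$$G(\rho)=\log(1/\rho)-1+\tfrac32\log\log(1/\rho).$$
The second mean value theorem gives
$$\Big|\int_{|a|>\rho}\cos(\theta a)\,\nu(a)\,da\Big|\le5\qquad\text{for }\theta\ge1/\rho.\tag{6.2}$$
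Hence $\Psi(\theta)=G(1/\theta)+O(1)$ and $e^{-\Psi(\theta)}\asymp\theta^{-1}(\log\theta)^{-3/2}$ for $\theta\ge e$. So $p_1$ is bounded and continuous, and it is positive by Section 2. By the remark in Section 5, the bridges of length $1$ are weakly continuous on $(0,\infty)^2$.

We use the following estimates [4, Propositions 2.4 and 2.6]. For every symmetric pure-jump Lévy process with infinite Lévy measure $\Pi$, and with absolute constants,
$$h(x)^{-2}\asymp\Lambda(x):=\int\Big(1\wedge\frac{a^2}{x^2}\Big)\Pi(da),\qquad \mathbb P_x(\underline X_r\ge0)\le\frac{C}{\sqrt{r\Lambda(x)}}.\tag{6.3}$$
In our case, $h(x)^2=\hat h(x)^2\asymp1/\log(1/x)$ as $x\to0$.

*Step 1: the diagonal.* Let $\rho=x/5$. A superscript $\rho$ refers to the process from which the jumps of absolute size larger than $\rho$ have been removed. We have $q_1(x,x)=\|q_{1/2}(x,\cdot)\|_2^2$. Keeping only the paths with no such jump gives
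$$q_1(x,x)\ge e^{-G(\rho)}q_1^\rho(x,x).$$
By symmetry and the Cauchy–Schwarz inequality, $p_1^\rho\le p_1^\rho(0)$. So (6.1) gives $q^\rho_1(x,x)\ge p_1^\rho(0)/2$.

By (6.2), $G(\rho)+\Psi^\rho(\theta)\le\Psi(\theta)+5$ for $\theta\ge1/\rho$. Therefore
$$q_1(x,x)\ge c\int_{1/\rho}^\infty e^{-\Psi(\theta)}\,d\theta\ge \frac{c}{\sqrt{\log(1/x)}},\qquad p_1^\uparrow(x,x)\ge c\sqrt{\log(1/x)}\to\infty.$$
By Lemma 8, $\mathbb P^{\uparrow,1}_{x,x}$ converges to the law of the zero path. With (3.3), this proves assertion 2.

*Step 2: a sequence with a different behaviour.* Let $\varepsilon=e^{-m}$, with $m\ge2$ an integer. We bound
$$I=\iint_{[0,\varepsilon]^2}q_1(x,y)\,dx\,dy=\int_0^\varepsilon\mathbb P_x(\underline X_1\ge0,\ X_1\le\varepsilon)\,dx$$
according to the absolute size of the largest jump. Paths with no jump larger than $\varepsilon$ contribute at most $\varepsilon e^{-G(\varepsilon)}\le C\varepsilon^2m^{-3/2}$.

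Now suppose that the largest size lies in $(e^{-k-1},e^{-k}]$, with $1\le k<m$. The absence of larger jumps has probability $e^{1-k}k^{-3/2}$, and $\nu\le Ce^k$ on this range. Apply the compensation formula at a jump in this range, and use duality for the part of the path after it. The contribution is at most
$$Ck^{-3/2}\varepsilon^2\int_0^1g_k(r)\,g_k(1-r)\,dr,$$
where $g_k(r)$ is $\mathbb P_\varepsilon(\underline X_r\ge0)$ for the process without the jumps larger than $e^{-k}$.

For that process, $\Lambda(\varepsilon)\ge G(\varepsilon)-G(e^{-k})\ge m-k$. By (6.3), the last integral is at most $C/(m-k)$. Thus
$$I\le C\varepsilon^2\Big(m^{-3/2}+\sum_{k=1}^{m-1}\frac{k^{-3/2}}{m-k}\Big)\le \frac{C\varepsilon^2}{m}.$$
On $[\varepsilon/2,\varepsilon]^2$ we have $h(x)\hat h(y)\ge c/m$. So this square contains a point $(x_m,y_m)$ with $p_1^\uparrow(x_m,y_m)\le C$.

Apply (5.1) with $F=1\wedge|X_{1/2}|$. The measure $B^1_{0,0}$ has mass $p_1(0)>0$, and $X_{1/2}>0$ under it. Hence
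$$\liminf_m\mathbb P^{\uparrow,1}_{x_m,y_m}(F)\ge B^1_{0,0}(F)/C>0.$$
These bridges do not converge to the zero path. Together with Step 1, this proves assertion 1. ∎

**Remark.** Hypothesis (AC) cannot be localized. Take a compound Poisson process with drift $-1$, whose Lévy measure is $\delta_{10}+\delta_{11}$ plus Lebesgue measure on $[23,24)\cup[25,26)$. On the region $34<w+s<36$, the law of $X_s$ has the smooth density $s^2e^{-4s}$. For $x>t$, the conditioning to stay positive has no effect on the bridge. Yet the bridge has a jump of size $11$ when $y-x+t<35$, and a jump of size $10$ instead when $y-x+t>35$.
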